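\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PD}{\partial}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[An elementary proof of a support theorem]{An elementary proof of the support theorem for the geodesic ray transform of symmetric tensor fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krishnan and Stefanov proved that, on a simple real-analytic manifold, a symmetric 2-tensor field whose geodesic ray transform vanishes on a suitable open set of geodesics is potential near those geodesics. They deduced a support theorem of Helgason type. We prove both theorems, for distributions and in every dimension, without microlocal analysis and without the solenoidal decomposition. The Taylor coefficients, in the direction variable, of the solution of the transport equation satisfy an infinite first order system. Cauchy's inequalities then show that the moments of the coefficients of order two vanish.
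\end{abstract}

\maketitle

\section{Introduction}

On a compact Riemannian manifold $(M,g)$ with boundary, of dimension $n\ge2$, the geodesic ray transform assigns to a symmetric 2-tensor field $f$ the integrals
\[
If(\g)=\int f_{ij}(\g(t))\,\dot\g^i(t)\dot\g^j(t)\,dt
\]
over the unit speed geodesics joining boundary points. For a 1-form $v$, put $(dv)_{ij}=\frac12(\nabla_iv_j+\nabla_jv_i)$, and let $G=\xi^i\PD_{x^i}-\Gamma^k_{ij}\xi^i\xi^j\PD_{\xi^k}$ be the geodesic vector field. Then
\begin{equation}\label{Gv}
G(v_i\xi^i)=(dv)_{ij}\xi^i\xi^j,
\end{equation}
so $I$ annihilates the potential field $dv$ whenever $v$ vanishes on $\PD M$. Whether it annihilates anything else is the linearized boundary rigidity problem \cite{Sh}.

For simple real-analytic metrics, Krishnan and Stefanov \cite{KS} showed that it does not, even when only part of the data is given. Their proof rests on analytic microlocal analysis. The purpose of this paper is to prove their theorems by an argument whose analytic core consists of two Cauchy estimates.

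\section{Main results}

\begin{defn}
$(M,g)$ is simple if $\PD M$ is strictly convex and, for every $x\in M$, the map $\exp_x$ is a diffeomorphism from its domain onto $M$.
\end{defn}

The setting is that of \cite{KS}. The manifold $M$ is simple, and it lies in the interior $X$ of a slightly larger simple manifold $\tilde M$ on which $g$ is real-analytic. The field $f$ is a distribution on $X$ supported in $M$, and $If$ is defined by duality. The boundary condition on $v$ takes the form $v=0$ in $X\setminus M$.

We call the maximal geodesics of $M$ \emph{chords} and those of $X$ \emph{lines}. Chords are parametrized by their endpoints in $\PD M\times \PD M$. A chord with equal endpoints is a single point, and we call it \emph{degenerate}. A line that meets $M$ cuts out one chord, which depends continuously on the line. That chord is degenerate exactly when the line is tangent to $\PD M$.

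For an open set $\Ac$ of chords, let $M_\Ac$ be their union, and put
\[
\PD_\Ac M=M_\Ac\cap\PD M,\qquad \tilde M_\Ac=M_\Ac\cup(X\setminus M).
\]
Let $\tilde\Ac$ consist of the lines that either miss $M$ or cut out a chord in $\Ac$. The sets $\tilde\Ac$ and $\tilde M_\Ac$ are open. The phrase ``$If=0$ on $\Ac$'' means that the distribution $If$ vanishes on $\tilde\Ac$.

\begin{thm}[Krishnan--Stefanov]\label{T1}
Let $(M,g)$ be simple and analytic, and let $f\in\Ec'(X)$ be a symmetric 2-tensor field supported in $M$. Let $\Ac$ be an open set of chords such that
\begin{equation}\label{i}
\text{every chord in $\Ac$ is joined to a degenerate one by a path in $\Ac$.}
\end{equation}

(a) $If=0$ on $\Ac$ if and only if every chord in $\Ac$ has a neighborhood $\Uc$ such that $f=dv$ in $\tilde M_\Uc$ for some 1-form $v\in\Dc'(\tilde M_\Uc)$ vanishing outside $M$.

(b) If $If=0$ on $\Ac$ and
\begin{equation}\label{ii}
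\pi_1(M_\Ac,\PD_\Ac M)=0,
\end{equation}
then exactly one $v\in\Dc'(\tilde M_\Ac)$ vanishes outside $M$ and satisfies $f=dv$ in $\tilde M_\Ac$.
\end{thm}

Condition \eqref{ii} has its usual meaning: a path in $M_\Ac$ with both ends on $\PD_\Ac M$ is homotopic in $M_\Ac$, with ends fixed, to a path in $\PD_\Ac M$. When $\PD_\Ac M$ is connected it suffices to test closed paths; see Remark~\ref{R1} for the other case.

\begin{thm}[Krishnan--Stefanov]\label{T2}
Let $(M,g)$ and $f$ be as in Theorem~\ref{T1}, and let $K\subset M$ be closed and geodesically convex. If $If=0$ on the set of geodesics that miss $K$, then $f=dv$ in $X\setminus K$ for some $v\in\Dc'(X\setminus K)$ vanishing outside $M$.
\end{thm}

The proof in \cite{KS} passes to the solenoidal part of $f$ and uses analytic elliptic regularity up to the boundary. It then adapts the complex stationary phase argument of Stefanov and Uhlmann \cite{SU2} to exclude analytic singularities conormal to geodesics, and concludes with the Sato--Kawai--Kashiwara theorem. The use of analytic wave front sets for support theorems goes back to Boman and Quinto \cite{BQ}. It also underlies the results for functions \cite{Kr}, for tensors of higher rank \cite{AM}, and for double fibration transforms \cite{MST,CJR}; see the survey \cite{JR}.

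None of those tools or results is used below. We work with a family of geodesics filling a tube. Section~\ref{S3} expands the solution of $Gu=f_{ij}\xi^i\xi^j$ in a Taylor series about the direction of this family. The linear part is the candidate for $v$, and the remaining coefficients solve a homogeneous system. Section~\ref{S4} shows that $f=dv$ near any point where a geodesic touches $\supp f$ from one side and meets it nowhere else. It also shows that a generic tilt of the family produces such a point. The rest is topology. The method gives the support theorems, but not the recovery of analytic singularities obtained in \cite{KS,SU2,MST}.

Several ingredients are borrowed. The gauge $h_{ni}=0$ is standard \cite{Sh,SU1}. Its construction from the first derivative of $u$ in $\xi$, the use of cones of geodesics, and Lemma~\ref{L5} come from \cite{KS}. For straight lines, differentiating in the slope to show that all moments vanish is Strichartz's argument \cite{St}. Local uniqueness for scalar problems with analytic data was studied without microlocal analysis by Lavrent'ev and Bukhgeim \cite{LB}, and Proposition~\ref{P1} is closest in spirit to that work and to Bukhgeim's Volterra equations in scales of spaces \cite{Bu}. Infinite systems derived from the transport equation appear, for Fourier coefficients, in \cite{ABK}. The convexification and duality in Proposition~\ref{P1} are Holmgren's, and the iteration with shrinking radii is Ovsyannikov's \cite{Ov}. The tilting argument uses the familiar formula for the derivative of a minimum \cite{Da}, and Lemma~\ref{L4} is a case of Nomizu's theorem \cite{No}. We prove everything we need from these sources.

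\section{Preliminary constructions}\label{S3}

A \emph{tube} is an analytic chart $T=B\times J$, with $B\subset\Rb^{n-1}$ open and connected and $J$ an open interval, in which $\Gamma^k_{nn}=0$ for all $k$. We write $x=(y,t)$, so that $x^n=t$. The curves $y=\text{const}$ are geodesics, called the \emph{axes} of $T$. The indices $\mu,\nu$ run from $1$ to $n-1$, and $\alpha,\beta$ are multi-indices with $n-1$ entries.

A symmetric 2-tensor field $f\in\Dc'(T)$ is \emph{null} if it is supported in $B\times J_0$ for some compact interval $J_0\subset J$, and its transform, taken over the geodesics of $T$ that cross this slab, vanishes near every axis. By \eqref{Gv}, $dv$ is null whenever $v$ is supported in such a slab.

\begin{lemma}\label{L1}
Let $v\in\Dc'(T)$ satisfy $(dv)_{ni}=0$ for all $i$. If $v=0$ in $B\times J'$ for some nonempty open interval $J'\subset J$, then $v=0$.
\end{lemma}

\begin{proof}
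The equation with $i=n$ is $\PD_nv_n=0$, so $v_n=0$. The others then read $\PD_nv_\mu=2\Gamma^\nu_{n\mu}v_\nu$. After multiplication by the inverse of a fundamental matrix, this system also says that a distribution is independent of $t$.
\end{proof}

Let $f$ be supported in $B\times J_0$, and suppose for the moment that it is smooth. For $\xi$ close to the direction of the axes, let $\g$ be the geodesic with initial data $(x,\xi)$, and put
\[
u(x,\xi)=\int_{\sigma<0} f_{ij}(\g(\sigma))\dot\g^i(\sigma)\dot\g^j(\sigma)\,d\sigma .
\]
Then $Gu=f_{ij}\xi^i\xi^j$, and $u$ is positively homogeneous of degree one in $\xi$. From now on $\xi=(p,1)$ with $p\in\Rb^{n-1}$ small, and $U(x,p)=u(x,(p,1))$. By Euler's identity, the transport equation becomes
\begin{equation}\label{L}
LU=f_{ij}\xi^i\xi^j,\qquad
L=\PD_n+p^\mu\PD_\mu-\Gamma^\mu_{ij}\xi^i\xi^j\PD_{p^\mu}-\Gamma^n_{ij}\xi^i\xi^j(1-p\cdot\PD_p).
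\end{equation}

Let $(z,\tau)$ be the point of $\g$ whose last coordinate is $\tau$. For small $p$ we can solve for the starting point, $y=Y(z,\tau,t,p)$. The map $Y$ is analytic, and
\begin{equation}\label{Y}
Y=z\quad\text{if $p=0$ or $t=\tau$.}
\end{equation}
Put $w^{ij}(z,\tau,t,p)=(\dot\g^i\dot\g^j/\dot\g^n)\det\PD_zY$, with $\dot\g$ taken at $(z,\tau)$. This is analytic too. Changing variables from $(\sigma,y)$ to $(\tau,z)$ gives, for $\varphi\in C_0^\infty(T)$ and small $p$,
\begin{equation}\label{U}
\langle U(\cdot,p),\varphi\rangle=\Big\langle f_{ij}(z,\tau),\ \int_\tau^c\varphi(Y,t)\,w^{ij}\,dt\Big\rangle ,
\end{equation}
where $c\in J$ is close to the right end of $J$. When $f$ is a distribution, we take \eqref{U} as the definition of $U$. It is a distribution in $x$ depending smoothly on $p$, and \eqref{L} persists by mollification of $f$.

Now let $f$ be null. The derivative of the right side of \eqref{U} with respect to $c$ is
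\[
\int |\xi|_g\,If(\g_{(y,c),\xi})\,\varphi(y,c)\,dy .
\]
This smooth function of $p$ vanishes as a distribution near $p=0$, hence identically there. So \emph{\eqref{U} holds for every $c\in J$}. The Taylor coefficients $u_\alpha$ of $U$ at $p=0$ therefore satisfy
\begin{equation}\label{ua}
\langle u_\alpha,\varphi\rangle=\Big\langle f_{ij}(z,\tau),\ \frac1{\alpha!}\PD_p^\alpha\Big|_{p=0}\int_\tau^c\varphi(Y,t)\,w^{ij}\,dt\Big\rangle\qquad\text{for every }c\in J.
\end{equation}
By \eqref{Y}, the test function on the right involves only derivatives of $\varphi$ of order at most $|\alpha|$, on the axis segment from $(z,\tau)$ to $(z,c)$. In particular, if $f$ has order at most $N$, then $u_\alpha$ has order at most $N+|\alpha|$, and \eqref{ua} holds for $\varphi\in C_0^{N+|\alpha|}(T)$.

\begin{lemma}\label{L2}
Let $f$ be null. Define $v$ by $v_n=u_0$ and $v_\mu=u_{e_\mu}$, and put $h=f-dv$.

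(a) Every point of $\supp u_\alpha$ lies on a closed axis segment with both ends in $\supp f$. In particular, $h$ is null.

(b) $h_{ni}=0$ for all $i$. Moreover, $h=0$ in any open set in which $u_\alpha=0$ for all $|\alpha|=2$.

(c) For $|\alpha|\ge2$,
\begin{equation}\label{sys}
\PD_1u_\alpha+\sum_{1<\mu<n}\PD_\mu u_{\alpha+e_1-e_\mu}+\PD_nu_{\alpha+e_1}=\sum_{2\le|\beta|\le|\alpha|+1}c_{\alpha\beta}u_\beta ,
\end{equation}
where terms with a negative index are omitted. The $c_{\alpha\beta}$ are linear combinations of Christoffel symbols. For fixed $\alpha$, the absolute values of all the coefficients in these combinations add up to at most $n^3(|\alpha|+1)$.
\end{lemma}

\begin{proof}
Suppose that the closed half-axis preceding a point misses $\supp f$. Then \eqref{ua}, with $c$ near the right end of $J$, shows that $u_\alpha=0$ near that point. For the half-axis following the point, take $c$ near the left end. This proves (a).

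By \eqref{Gv} and \eqref{L}, we have the identity of formal power series in $p$
\[
L\sum_{|\beta|\ge2}u_\beta\,p^\beta=h_{nn}+2h_{n\mu}p^\mu+h_{\mu\nu}p^\mu p^\nu .
\]
Since $\Gamma^k_{nn}=0$, the operator $L$ does not lower the degree in $p$. Comparing terms of degree at most two gives (b). Comparing the coefficients of $p^{\alpha+e_1}$ gives \eqref{sys}. Indeed, the term of $L$ containing a given $\Gamma^k_{ij}$ produces this monomial from at most one $p^\beta$. That $\beta$ has $|\beta|\le|\alpha|+1$, and the numerical factor is $\beta_k$ or $1-|\beta|$, up to sign.
\end{proof}

\section{Unique continuation in a tube}\label{S4}

The next proposition is the only step in the proof of Theorem~\ref{T1}(a) that needs analyticity.

\begin{prop}\label{P1}
Let $f$ be null in a tube containing the origin. Suppose that $\supp f\subset\{x^1\ge0\}$, and that the axis $y=0$ meets $\supp f$ only at the origin. Then $f=dv$ near the origin, with $v$ supported in $\{x^1\ge0\}$.
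\end{prop}

\begin{proof}
Shrink $B$, so that $f$ has finite order $N$, and replace the coordinate $x^1$ by $x^1+\sum_\mu(y^\mu)^2$. This does not change the axes, so the form $v$ of Lemma~\ref{L2} is supported in the original half-space. In the new coordinates, the sets
\[
S_\eps=\supp f\cap\{x^1\le\eps\}\subset\{0\le x^1\le\eps\}
\]
are compact for small $\eps$ and shrink to the origin as $\eps\to0$. By Lemma~\ref{L2}(b), it suffices to find $\eps>0$ such that $u_\alpha=0$ in $\{x^1<\eps\}$ for all $|\alpha|=2$.

We use the maximum norm, and put $D_r=\{x\in\Cb^n:|x|<r\}$. Fix $R>0$ so small that $\Gamma^k_{ij}$, $Y$ and $w^{ij}$ extend holomorphically to the polydiscs of radius $3R$ in their variables. Given a small $\delta>0$, choose $0<\eps\le\delta^2$ with $S_\eps\subset D_\delta$. The constants $C,C_1,C_2$ below depend only on $R$ and on the metric in this chart. The constant $C_\eps$ may also depend on $f$, $\delta$ and $\eps$.

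Let $s=\max(\eps-x^1,0)$. If $|\alpha|\le\ell-N-2$, then $s^\ell u_\alpha$ is a well defined distribution. By Lemma~\ref{L2}(a), it has compact support in $D_\delta\cap\Rb^n$. For $\ell\ge\ell_0:=N+4$ and $R\le r\le2R$, put
\[
m_\ell(r)=\sup|\langle s^\ell u_\alpha,\phi\rangle| ,
\]
where the supremum is over $2\le|\alpha|\le\ell-N-2$ and over holomorphic $\phi$ on $D_r$ with $|\phi|\le1$. We prove two estimates:
\begin{align}
m_\ell(R)&\le C_\eps(C_1\delta)^\ell,\label{A}\\
m_\ell(r)&\le C_2\Big(1+\frac{R}{\ell(r-r')}\Big)\,m_{\ell+1}(r')\qquad(R\le r'<r\le2R).\label{B}
\end{align}

For \eqref{A}, use \eqref{ua} with $c=0$ and with $\varphi=s^\ell\phi$, cut off outside $D_{2\delta}$. The test function to which $f_{ij}$ is applied vanishes for $z^1>\eps$, so only its values near $S_\eps$ matter. There it equals $\mathbf 1_{\{z^1<\eps\}}\Psi^{ij}$, where
\[
\Psi^{ij}(z,\tau)=\frac1{\alpha!}\PD_p^\alpha\Big|_{p=0}\int_\tau^0(\eps-Y^1)^\ell\,\phi(Y,t)\,w^{ij}\,dt .
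\]
The function $\Psi^{ij}$ is holomorphic, and it vanishes to order $\ell-|\alpha|>N$ at $z^1=\eps$. So the $C^N$ norm of its truncation is at most that of $\Psi^{ij}$. Since $S_\eps$ is a compact subset of the polydisc
\[
P=\{(z,\tau)\in D_{2\delta}:|z^1|<2\eps\},
\]
Cauchy's inequalities give $|\langle s^\ell u_\alpha,\phi\rangle|\le C_\eps\max_{i,j}\sup_P|\Psi^{ij}|$.

Let $(z,\tau)\in P$, let $t$ lie on the segment from $\tau$ to $0$, and let $p$ be complex with $|p|\le\eps/\delta$. By \eqref{Y},
\[
|Y-z|\le C|t-\tau|\,|p|\le 2C\eps .
\]
Hence $(Y,t)\in D_R$ if $\delta$ is small, and $|\eps-Y^1|\le(3+2C)\eps$. Cauchy's inequality in $p$, together with $|\alpha|\le\ell$, now yields
\[
|\Psi^{ij}|\le(C_1\eps)^\ell(\delta/\eps)^{|\alpha|}\le(C_1\delta)^\ell\quad\text{on }P.
\]
This proves \eqref{A}.

For \eqref{B}, pair \eqref{sys} with $s^{\ell+1}\phi$. This is allowed because $s^{\ell+1}$ is of class $C^\ell$ and every term of \eqref{sys} has order at most $N+|\alpha|+2\le\ell$. Integration by parts gives
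\begin{align*}
(\ell+1)\langle s^\ell u_\alpha,\phi\rangle
={}&\langle s^{\ell+1}u_\alpha,\PD_1\phi\rangle+\sum_{1<\mu<n}\langle s^{\ell+1}u_{\alpha+e_1-e_\mu},\PD_\mu\phi\rangle\\
&+\langle s^{\ell+1}u_{\alpha+e_1},\PD_n\phi\rangle+\sum_\beta\langle s^{\ell+1}u_\beta,c_{\alpha\beta}\phi\rangle .
\end{align*}
All multi-indices on the right have length between $2$ and $|\alpha|+1$, so they are admissible for $m_{\ell+1}$. On $D_{r'}$ we have $|\PD_i\phi|\le(r-r')^{-1}$, and $\sum_\beta\sup|c_{\alpha\beta}|\le C\ell$ by Lemma~\ref{L2}(c). This proves \eqref{B}.

Apply \eqref{B} $k$ times, reducing the radius from $2R$ to $R$ in steps of size $R/k$. Since $\prod_{i=1}^k(1+k/i)=\binom{2k}{k}\le4^k$, we obtain
\[
m_{\ell_0}(2R)\le(4C_2)^k\,m_{\ell_0+k}(R)\le C_\eps(C_1\delta)^{\ell_0}\,(4C_1C_2\delta)^k .
\]
Take $\delta<1/(4C_1C_2)$ and let $k\to\infty$. For $|\alpha|=2$, the compactly supported distribution $s^{\ell_0}u_\alpha$ then annihilates all polynomials, so it is zero. Thus $u_\alpha=0$ in $\{x^1<\eps\}$.
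\end{proof}

In general, an axis that touches the support may do so in many points. We remove this difficulty by tilting the axes.

\begin{prop}\label{P2}
Let $T$ be a tube in which $g=dt^2+g_{\mu\nu}dy^\mu dy^\nu$. Let $h$ be null in $T$, with $h_{ni}=0$ for all $i$. If $h$ vanishes near one axis, then $h=0$.
\end{prop}

\begin{proof}
The projection $E$ of $\supp h$ to $B$ is closed in $B$, and $E\ne B$. Suppose that $E\neq\emptyset$. Since $B$ is connected, some closed ball in $B$ meets $E$ in a single point, lying on its boundary sphere. After an analytic change of $y$ near that point, we may assume that it is $y=0$, and that $y^1>0$ at all other points of $E$ in a closed ball $B_0$ about $0$. We also assume that $0\in J$. The set $Z=\supp h\cap(B_0\times J)$ is compact. The minimum of $y^1$ on $Z$ is $0$, and it is attained only on the axis $y=0$.

On a relatively compact box containing $B_0\times(J_0\cup\{0\})$, define
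\[
\Phi_\theta(y,t)=\exp_{(y,0)}\big(t(\PD_t+\theta\nabla y^1)\big).
\]
Then $\Phi_0$ is the identity, so for small $\theta$ the map $\Phi_\theta^{-1}$ is the chart of a new tube. Let $F_\theta$ be its first coordinate. Hamilton's equations for the metric are
\[
\dot y^\mu=g^{\mu\nu}\eta_\nu,\qquad \dot x^n=\eta_n,\qquad \dot\eta_i=-\tfrac12(\PD_ig^{\mu\nu})\eta_\mu\eta_\nu .
\]
Along the new axes they give $\eta=e_n+\theta e_1+O(\theta^2)$ and $\dot y^1=\theta g^{11}+O(\theta^2)$. Therefore
\[
F_\theta(y,t)=y^1-\theta\int_0^tg^{11}(y,\tau)\,d\tau+O(\theta^2),
\]
and this expansion may be differentiated. Since $g^{11}>0$, for small $\theta>0$ we have:
\begin{enumerate}
\item[(i)] $F_\theta$ is strictly decreasing along the old axes;
\item[(ii)] $\PD_\theta F_\theta$ is strictly decreasing along the new axes.
\end{enumerate}

The function $\lambda(\theta)=\min_ZF_\theta$ is Lipschitz, so it is differentiable at some arbitrarily small $\theta>0$. Fix such a $\theta$, and let $q\in Z$ be any point with $F_\theta(q)=\lambda(\theta)$. The function $\theta'\mapsto F_{\theta'}(q)-\lambda(\theta')$ is nonnegative and vanishes at $\theta$, so
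\[
\PD_\theta F_\theta(q)=\lambda'(\theta).
\]
Any other point of $Z$ on the new axis through $q$ would also minimize $F_\theta$, and would satisfy the same equation. By (ii), there is no such point.

As $\theta\to0$, the minimizers approach the axis $y=0$. So for small $\theta$, the new axis through $q$ stays over the interior of $B_0$, and $Ih=0$ near it. Proposition~\ref{P1} therefore applies to $h$ in a thin tube about this axis, with origin $q$ and first coordinate $F_\theta-\lambda(\theta)$. It gives $h=dv$ near $q$, with $v=0$ where $F_\theta<\lambda(\theta)$.

By (i), the old axis through $q$ enters this region immediately after $q$. Since $(dv)_{ni}=h_{ni}=0$ in the old coordinates, Lemma~\ref{L1}, applied in a small box about $q$, shows that $v=0$ near $q$. Hence $h=0$ near $q$, which contradicts $q\in\supp h$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}

Call a chord \emph{good} if $f=dv$ in a neighborhood of it in $X$, with $v=0$ outside $M$. Such a $v$ extends by zero to all of $X\setminus M$. Call a line good if it misses $M$ or cuts out a good chord. The good chords form an open set, and so do the good lines. Part (a) asserts that $If=0$ on $\Ac$ if and only if all chords in $\Ac$ are good.

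Let a line $\g$ cut out a good chord, and let $\chi$ be a cutoff, supported in the domain of $v$, that equals $1$ near that chord. The support of $f-d(\chi v)$ is compact and misses $\g$. Hence $If=I\,d(\chi v)=0$ near $\g$. This proves the ``if'' part. From now on, assume that $If=0$ on $\Ac$.

\begin{lemma}\label{L3}
A line $\g\in\tilde\Ac$ that is a limit of good lines is good.
\end{lemma}

\begin{proof}
We may assume that $\g$ meets $M$. Let $\g_k\to\g$ be good lines, parametrized by arc length so that $\dot\g_k(0)\to\dot\g(0)$, where $\g(0)$ precedes $M$. Choose a compact interval $J_0$ and an open interval $J\supset J_0$, with $\bar J\subset(0,\infty)$ in the domain of $\g$, such that $\g$ meets $M$ only at times interior to $J_0$. Let $T_k$ be the set of points
\[
\exp_{\g_k(0)}(t\omega),\qquad t\in J,\quad|\omega|=1,\quad\angle(\omega,\dot\g_k(0))<\rho .
\]
Since $\tilde M$ is simple, polar coordinates make $T_k$ a tube. By the Gauss lemma, the metric has the form required in Proposition~\ref{P2}.

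Fix $\rho$ small and then $k$ large. Then $T_k\supset\g\cap M$, and the axes of $T_k$ extend to lines of $\tilde\Ac$ that meet $M$ only at times interior to $J_0$. So $f$ is null in $T_k$. Let $v$ and $h=f-dv$ be given by Lemma~\ref{L2}. Since $M$ is convex, $v$ is supported in $M$.

Near the good axis $\g_k$ we also have $f=dv'$ with $v'$ supported in $M$, so that $h=d(v'-v)$ there. Lemma~\ref{L1} gives $v'=v$, and hence $h=0$, near that axis. By Proposition~\ref{P2}, $h=0$ in $T_k$. Thus $\g$ is good.
\end{proof}

By strict convexity, a line tangent to $\PD M$ is a limit of lines that miss $M$. Lemma~\ref{L3} therefore shows that the degenerate chords in $\Ac$ are good, and so are all chords close to them.

Given a nondegenerate chord in $\Ac$, follow a path as in \eqref{i}, stopping just before it first degenerates. It ends at a good chord, and it extends to a continuous path of lines in $\tilde\Ac$. The good lines are open and closed in $\tilde\Ac$, so the given chord is good. This proves (a).

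For (b), we need to compare the local potentials.

\begin{lemma}\label{L4}
A distribution $v$ with $dv=0$ in a connected open set $O\subset X$ is the restriction of an analytic Killing field on $X$.
\end{lemma}

\begin{proof}
By the Ricci identity, $dv=0$ implies that $\nabla^2v$ is a contraction of $v$ with the curvature tensor. Bootstrapping in local Sobolev spaces shows that $v$ is smooth. It is a Killing field, and hence a Jacobi field along each geodesic.

Fix $x\in O$ and define $\kappa(\exp_x\xi)=W(1)$, where $W$ is the Jacobi field along $\sigma\mapsto\exp_x(\sigma\xi)$ with $W(0)=v(x)$ and $W'(0)=\nabla_\xi v$. Since $\exp_x$ is an analytic diffeomorphism, $\kappa$ is analytic on $X$. It equals $v$ near $x$, so $d\kappa=0$ on $X$. As $x$ was arbitrary, $v$ is analytic, and therefore $v=\kappa$ throughout $O$.
\end{proof}

Consider the space of germs of solutions of $dv=f$ at points of $\tilde M_\Ac$, with the sheaf topology. Over a connected open set carrying a solution $v$, Lemma~\ref{L4} shows that this space is the disjoint union of the sheets $v+\kappa$, where $\kappa$ ranges over the Killing fields of $X$. By (a), it is a covering space of $\tilde M_\Ac$. At each point of $\PD_\Ac M$ exactly one germ vanishes outside $M$, and these germs form a continuous section over $\PD_\Ac M$.

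Given $x\in M_\Ac$, choose a path in $M_\Ac$ from $\PD_\Ac M$ to $x$, for instance part of a chord. Lift it, starting on that section. Two such paths combine into a path with ends on $\PD_\Ac M$. By \eqref{ii}, the combined path is homotopic to one in $\PD_\Ac M$, whose lift stays on the section. So the germ obtained at $x$ does not depend on the path. It depends continuously on $x$, because $M_\Ac$ is locally path connected. Together with the zero germs over $X\setminus M$, this gives a continuous section over $\tilde M_\Ac$, that is, the required distribution $v$.

Uniqueness follows from Lemma~\ref{L4}, since every component of $\tilde M_\Ac$ meets $X\setminus M$. \qed

\begin{remark}\label{R1}
If $\PD_\Ac M$ is disconnected, \eqref{ii} cannot be weakened to a condition on closed paths. Let $M$ be the unit ball in $\Rb^3$, and let $\Ac$ consist of the chords contained in one of
\[
Q_1=\{x^1<\tfrac12,\ |x^3|<\tfrac12\},\qquad Q_2=\{x^1>-\tfrac12,\ |x^2|<\tfrac12\}.
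\]
The sets $Q_i\cap\PD M$ are connected and have disjoint closures. So \eqref{i} holds, and $M_\Ac=M\cap(Q_1\cup Q_2)$ is star-shaped. Let $v_0$ be a smooth 1-form equal to $0$ near $Q_1\cap\PD M$ and to a nonzero constant form near $Q_2\cap\PD M$. Then $f=\mathbf 1_M\,dv_0$ has $If=0$ on $\Ac$. A potential as in (b) would vanish near both boundary pieces and would differ from $v_0$ in $M_\Ac$ by a Killing field, which is impossible.
\end{remark}

\section{Proof of Theorem~\ref{T2}}

Let $\Ac$ be the open set of chords that miss $K$. We check that $M_\Ac=M\setminus K$ and that \eqref{i} and \eqref{ii} hold. If $K=\emptyset$, this is clear because $M$ is a ball. Assume therefore that $K\ne\emptyset$. For $a\in X\setminus K$, let $\Sigma_a$ be the set of unit vectors at $a$ whose geodesic rays meet $K$. It is a continuous image of $K$, hence compact and connected.

\begin{lemma}\label{L5}
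$M_\Ac=M\setminus K$, and \eqref{ii} holds.
\end{lemma}

\begin{proof}
By convexity of $K$, the closed sets $\Sigma_a$ and $-\Sigma_a$ are disjoint. They cannot cover the connected unit sphere, so some line through $a$ misses $K$. This proves the first claim.

Fix $b\in K$. By convexity again, a point outside $K$ stays outside $K$ when it moves away from $b$ along a geodesic. This motion defines a strong deformation retraction of $M\setminus K$ onto $\PD M\setminus K$. It is continuous because nondegenerate chords meet $\PD M$ transversally. This gives \eqref{ii}.
\end{proof}

\begin{lemma}\label{L6}
Condition \eqref{i} holds.
\end{lemma}

\begin{proof}
We first show that the complement of $\Sigma_a$ in the unit sphere is connected for $a\in X\setminus M$. If $n=2$, it is the complement of an arc in a circle. Let $n\ge3$. The motion used in Lemma~\ref{L5} also retracts $\tilde M\setminus K$ onto the sphere $\PD\tilde M$, so $\tilde M\setminus K$ is simply connected.

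Let $V_-$ be the set of $x\in\tilde M$ such that the segment from $a$ to $x$ misses $K$. Let $V_+$ be the set of $x\in\tilde M\setminus\{a\}$ such that the continuation of that segment, from $x$ to $\PD\tilde M$, misses $K$. Both sets are open in $\tilde M$. Both are connected: $V_-$ is star-shaped about $a$, and each point of $V_+$ is joined within $V_+$ to $\PD\tilde M\subset V_+$. Convexity of $K$ gives $V_-\cup V_+=\tilde M\setminus K$. By the Mayer--Vietoris sequence, $V_-\cap V_+$ is connected. The directions from $a$ to its points form exactly the complement of $\Sigma_a$, which is therefore connected.

Now take a nondegenerate chord in $\Ac$, and a point $a\in X\setminus M$ on its extension. The ray from $a$ containing the chord misses $K$, and the opposite ray misses $M$. Join them by a path of rays from $a$ that miss $K$. Follow this path as long as the rays meet $M$. The chords they cut out form a path in $\Ac$. The last of these rays is a limit of rays that miss $M$, so it is tangent to $\PD M$ and its chord is degenerate.
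\end{proof}

Since $\tilde M_\Ac=X\setminus K$, Theorem~\ref{T2} now follows from Theorem~\ref{T1}(b). \qed

\begin{thebibliography}{99}

\bibitem{AM} A.~Abhishek and R.~K.~Mishra, \emph{Support theorems and an injectivity result for integral moments of a symmetric $m$-tensor field}, J. Fourier Anal. Appl. \textbf{25} (2019), 1487--1512.

\bibitem{ABK} E.~V.~Arbuzov, A.~L.~Bukhgeim and S.~G.~Kazantsev, \emph{Two-dimensional tomography problems and the theory of $A$-analytic functions}, Siberian Adv. Math. \textbf{8} (1998), 1--20.

\bibitem{BQ} J.~Boman and E.~T.~Quinto, \emph{Support theorems for real-analytic Radon transforms}, Duke Math. J. \textbf{55} (1987), 943--948.

\bibitem{Bu} A.~L.~Bukhgeim, \emph{Volterra operator equations in Banach space scales}, Dokl. Akad. Nauk SSSR \textbf{242} (1978), 272--275.

\bibitem{CJR} H.~Chihara, S.~R.~Jathar and J.~Railo, \emph{The matrix weighted real-analytic double fibration transforms}, arXiv:2506.24067.

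\bibitem{Da} J.~M.~Danskin, \emph{The theory of max-min, with applications}, SIAM J. Appl. Math. \textbf{14} (1966), 641--664.

\bibitem{JR} S.~R.~Jathar and J.~Railo, \emph{Double fibration transforms: geometry and microlocal analysis}, arXiv:2611.01760.

\bibitem{Kr} V.~Krishnan, \emph{A support theorem for the geodesic ray transform on functions}, J. Fourier Anal. Appl. \textbf{15} (2009), 515--520.

\bibitem{KS} V.~Krishnan and P.~Stefanov, \emph{A support theorem for the geodesic ray transform of symmetric tensor fields}, Inverse Probl. Imaging \textbf{3} (2009), 453--464; arXiv:0803.3062.

\bibitem{LB} M.~M.~Lavrent'ev and A.~L.~Bukhgeim, \emph{On a class of problems in integral geometry}, Dokl. Akad. Nauk SSSR \textbf{210} (1973), 523--524.

\bibitem{MST} M.~Mazzucchelli, M.~Salo and L.~Tzou, \emph{A general support theorem for analytic double fibration transforms}, arXiv:2306.05906.

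\bibitem{No} K.~Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. \textbf{72} (1960), 105--120.

\bibitem{Ov} L.~V.~Ovsyannikov, \emph{Singular operator in the scale of Banach spaces}, Dokl. Akad. Nauk SSSR \textbf{163} (1965), 819--822.

\bibitem{Sh} V.~A.~Sharafutdinov, \emph{Integral Geometry of Tensor Fields}, VSP, Utrecht, 1994.

\bibitem{SU1} P.~Stefanov and G.~Uhlmann, \emph{Stability estimates for the X-ray transform of tensor fields and boundary rigidity}, Duke Math. J. \textbf{123} (2004), 445--467.

\bibitem{SU2} P.~Stefanov and G.~Uhlmann, \emph{Integral geometry of tensor fields on a class of non-simple Riemannian manifolds}, Amer. J. Math. \textbf{130} (2008), 239--268.

\bibitem{St} R.~S.~Strichartz, \emph{Radon inversion---variations on a theme}, Amer. Math. Monthly \textbf{89} (1982), 377--384, 420--423.

\end{thebibliography}

\end{document}
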